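\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\Adj}{\mathcal{A}}

\title{Nonbacktracking Spectral Bounds for the Influence in Random Graphs,
with Applications to Percolation and Epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemonnier, Scaman and Vayatis bounded the influence in random graphs with
local positive correlation by means of the spectral radius of the Hazard
matrix. We show that their three regimes ($\sqrt n$, $n^{2/3}$ and linear)
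are governed by a smaller quantity, the \emph{Bethe radius}. For symmetric
edge probabilities it stays below $1$ up to the nonbacktracking threshold.
The new bound contains one correction factor, which accounts for trees. When
edge probabilities stay away from $1$, the bound is optimal up to a constant
in all three regimes, jointly in all its parameters. We also determine the
exact supercritical constant: among networks of spectral radius at most $d$,
the $d$-regular tree is extremal at every transmission probability. For bond
percolation, we obtain tail bounds of the optimal order $\exp(-cx^3)$ for
components of size $xn^{2/3}$.
\end{abstract}

\section{Introduction}
The final size of an epidemic, the reach of an information cascade and the
size of a percolation cluster are all instances of one quantity. This is the
\emph{influence} $\sigma(\I)$, the expected number of nodes reachable from a
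set $\I$ of $n_0$ nodes in a random graph on $n$ nodes. We ask how large it
can be, given spectral information on the edge probabilities.

In epidemiology, Draief, Ganesh and Massouli\'e \cite{DGM} proved
$\sigma(\I)\le\sqrt{n_0n}/(1-p\lambda)$ for transmission probability
$p<1/\lambda$ on a network of spectral radius $\lambda$. Lemonnier, Scaman
and Vayatis \cite{LSV} treated all random graphs with Local Positive
Correlation (LPC), using the \emph{Hazard radius} $\rho_n$. For fixed $n_0$,
their main theorem gives $O(\sqrt n)$ when $\rho_n<1$ and $O(n^{2/3})$ when
$\rho_n=1$. When $\rho_n>1$ it gives $\gamma_0(\rho_n)n+o(n)$, where
$\gamma_0(\rho)$ is the largest root of $\gamma=1-e^{-\rho\gamma}$.

In percolation, Nachmias and Peres \cite{NP} proved an $O(n^{2/3})$ bound on
$d$-regular graphs for $p\le1/(d-1)$. For arbitrary graphs, Christoph,
Morawski and Wigderson \cite{CMW} recently showed that components typically
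have size $O(\sqrt n)$ for $p\le(1-\varepsilon)/\lambda$, and that a
component of size $\Omega(\lambda)$ appears for
$p\ge(1+\varepsilon)/\lambda$. They also give refinements in terms of the
maximum degree, which we do not pursue.

On sparse networks, a better predictor of a giant component is the spectral
radius $\nu$ of the nonbacktracking matrix \cite{KNZ,HP14}. The associated
message passing equations give computable upper bounds on the influence
\cite{KN,AKL}, and there are related bounds for the high-temperature Ising
model \cite{SKZ17}. However, the condition $p\nu<1$ alone says little about a
finite graph, because every tree has $\nu=0$. Hamilton and Pryadko
\cite{HP17} point out this obstruction. Their finite-size bounds, for site
percolation with $p\nu<1$, depend on further data such as the ratios between
entries of a Perron vector.

In this paper we prove bounds that hold up to, at and beyond the
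nonbacktracking threshold. They involve the Bethe radius $\beta\le\rho_n$ and
a tree factor $K$, and are summarized in Table~\ref{tab}. No hypothesis is
added to those of \cite{LSV}, and $K$ is bounded by an absolute constant
whenever $\rho_n\le5/4$. Matching examples show that the dependence on $n$,
$n_0$, $\beta$ and $K$ is optimal.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|c|c|c|}
\hline
\textbf{Scenario}&Subcritical ($\beta<1$)&Critical ($\beta=1$)&
Supercritical ($\beta>1$)\\\hline\hline
Worst-case&$\sqrt{n_0n/(1-\beta)}$&$(Kn_0)^{1/3}n^{2/3}$&
critical bound $+\,K(\beta-1)n$\\\hline
Random&$qn/(1-\beta)$&$\sqrt{Kq}\,n$&critical bound $+\,K(\beta-1)n$\\\hline
\end{tabular}
\caption{Orders of the upper bounds on the influence. In the random scenario,
each node is an influencer with probability $q$.}\label{tab}
\end{table}

A second result embeds the main theorem of \cite{LSV} in a one-parameter
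family of bounds. For homogeneous models on networks with $\lambda\le d$, it
replaces $\gamma_0$ by the percolation probability of the $d$-regular tree,
which is best possible for integer $d\ge3$. For instance, when $d=3$ and
$p=1/2$, the bound $0.82\,n$ of \cite{LSV} becomes $o(n)$, and our first
result sharpens this to $O(n^{2/3})$. A third result turns the bounds in
expectation into tail bounds for bond percolation.

Section~\ref{sec:model} gives the definitions, and Section~\ref{sec:bounds}
states the bounds and their optimality. Sections~\ref{sec:perco}
and~\ref{sec:epi} contain the applications. The proofs are in the appendices.

\section{Random graphs, Bethe matrix and tree factor}\label{sec:model}

\subsection{Setup}
Let $G(n,A)$ be a random directed graph on $\{1,\dots,n\}$, $n\ge2$, with
random adjacency matrix $A$ and no loops. Put $p_{ij}=\E A_{ij}$,
$P=(p_{ij})$ and $t=\max p_{ij}$. We assume $t<1$, as is needed in \cite{LSV}
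for $\rho_n$ to be finite. We write $\ell(x)=-\ln(1-x)$, $x_+=\max(x,0)$,
$|\cdot|_r$ for the $L_r$-norm, and $\rho(M)$ for the spectral radius of $M$.
The Hazard matrix is $\Hz_{ij}=\ell(p_{ij})$, and the Hazard radius is
$\rho_n=\rho((\Hz+\Hz^\top)/2)$.

\begin{definition}[\textbf{LPC \cite{LSV}}]
$G(n,A)$ has Local Positive Correlation if:
\begin{itemize}
\item[(H1)] $A_{ij}$ and $A_{kl}$ are independent unless $k=i$, $l=j$ or
$(k,l)=(j,i)$;
\item[(H2)] any two nondecreasing functions of $A$ have nonnegative
covariance.
\end{itemize}
\end{definition}
In \cite{LSV}, (H2) is stated as a monotonicity condition whose role is to
imply the property above. Bond percolation, the SIR model and independent
cascades all have LPC.

\begin{definition}[\textbf{Influence}]
Let $\I$ be a set of $n_0$ nodes and $q\in[0,1)$. Every node of $\I$ is an
influencer, and every other node is one with probability $q$, independently
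of everything else. We denote by $\sigma(\I,q)$ the expected number of nodes
reachable from an influencer, and put $\sigma(\I)=\sigma(\I,0)$.
\end{definition}

A model is \emph{homogeneous} if it has LPC and $P=p\Adj$, where $0<p<1$ and
$\Adj$ is the adjacency matrix of an undirected network. We then write
$\lambda=\rho(\Adj)$, $\nu$ for the spectral radius of the nonbacktracking
matrix of the network, and $\Delta\ge2$ for an upper bound on its degrees.

\subsection{Bethe characteristics of random graphs}

\begin{definition}[\textbf{Bethe matrix and Bethe radius}]
The Bethe matrix $\B=\B(P)$ is the symmetric matrix with entries
\[
\B_{ij}=\frac{p_{ij}+p_{ji}}{2(1-p_{ij}p_{ji})}\quad(i\ne j),\qquad
\B_{ii}=-\sum_j\frac{p_{ij}p_{ji}}{1-p_{ij}p_{ji}}.
\]
The Bethe radius $\beta=\beta(P)$ is its largest eigenvalue.
\end{definition}

For symmetric $P$, the matrix $\mathrm{Id}-\B$ is the weighted Bethe Hessian
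\cite{WF,SKZ14}. It is tied to the weighted nonbacktracking operator $T$,
which acts on vectors indexed by ordered pairs of distinct nodes by
$(Ty)_{ij}=p_{ij}\sum_{k\ne i,j}y_{ki}$. In a homogeneous model,
$\rho(T)=p\nu$.

\begin{definition}[\textbf{Tree factor}]
Let $\pi_{ai}$ be the largest product of edge probabilities along a single
directed path from $a$ to $i$, with $\pi_{aa}=1$. We set
\[
\Gamma=\max_a\sum_i\pi_{ai}^3,\qquad K=\frac{40\,\Gamma}{1-t^6}.
\]
\end{definition}
Thus $\Gamma$ is computed from shortest-path trees. In a homogeneous model,
$\Gamma=\max_a\sum_ip^{3\,\mathrm{dist}(a,i)}$.

\begin{proposition}\label{prop:compare}
\begin{itemize}
\item[(a)] We have $0\le\beta\le\rho((P+P^\top)/2)\le\rho_n$, and the last
inequality is strict unless $P=0$. In a homogeneous model,
$\beta\le\lambda p/(1+p)$.
\item[(b)] If $\rho_n\le5/4$, then $K\le1000$.
\item[(c)] If $P$ is symmetric, then $\beta\le\max\{1,\rho(T)\}$, and
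$\beta<1$ whenever $\rho(T)<1$.
\end{itemize}
\end{proposition}

\begin{example}[\textbf{Trees}]\label{ex:tree}
Consider bond percolation on the complete $(\Delta-1)$-ary tree of depth $k$,
with $\Delta\ge3$. Here $\nu=0$, so $\beta<1$. The root has influence at
least $(p(\Delta-1))^k$. This exceeds $n^{1/2}$ by a power of $n$ if
$(\Delta-1)p^2>1$, and exceeds $n^{2/3}$ by a power of $n$ if
$(\Delta-1)p^3>1$. Hence no $n^{2/3}$ bound can follow from $\beta\le1$
alone.
\end{example}

\begin{example}[\textbf{Regular graphs with leaves}]
Attach leaves to a $d$-regular graph, $d\ge3$, until the maximum degree is
$\Delta=1+\lfloor(d-1)^3/2\rfloor$, and take $p=1/(d-1)$. Then $\nu=d-1$, so
$\beta\le1$, and $\Gamma\le3$. On the other hand
$\rho_n\ge p\sqrt\Delta\ge\sqrt{(d-1)/2}$, which is arbitrarily large.
\end{example}

\section{Nonasymptotic upper bounds on the influence}\label{sec:bounds}

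\subsection{Worst-case scenario}
Our main result holds for every fixed set of influencers.

\begin{theorem}\label{th:main}
Let $G(n,A)$ have LPC and let $\I$ be any set of $n_0$ nodes. Then
\begin{equation}\label{eq:crit}
\sigma(\I)\le(Kn_0)^{1/3}n^{2/3}+K(\beta-1)_+\,n.
\end{equation}
If $\beta<1$, then also
\begin{equation}\label{eq:sub}
\sigma(\I)\le n_0+\sqrt{\frac{\beta}{1-\beta}}\sqrt{n_0(n-n_0)}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:sub} is the subcritical bound of
\cite[Corollary~1]{LSV} with $\rho_n$ replaced by $\beta$. By
Proposition~\ref{prop:compare}, inequality \eqref{eq:crit} implies the other
two bounds of that corollary up to an absolute constant, since for
$\rho_n>5/4$ they are of order $n$.

\begin{remark}
When $\beta\le1$, the proof shows that
$\Gamma\le\max_a\sum_i\PP(i\text{ is reachable from }a)^3\le K$, the first
inequality being immediate from (H2). So on each such graph, the best single
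paths account for this maximum up to the factor $40/(1-t^6)$.
\end{remark}

\begin{corollary}\label{cor:hom}
In a homogeneous model, for $0<\varepsilon<1$,
\[
\sigma(\I)\le\left\{
\begin{array}{ll}
n_0+\varepsilon^{-1}\sqrt{n_0n},
&\text{if }p\max\{\nu,\sqrt{\Delta-1}\}\le1-\varepsilon,\\[4pt]
5\,\varepsilon^{-2/3}\,n_0^{1/3}n^{2/3},
&\text{if }p\nu\le1\text{ and }(\Delta-1)p^3\le1-\varepsilon,\\[4pt]
4\,(1-\sqrt p)^{-2/3}\,n_0^{1/3}n^{2/3},
&\text{if }p(\lambda-1)\le1.
\end{array}\right.
\]
\end{corollary}
By Example~\ref{ex:tree}, the thresholds $(\Delta-1)p^2=1$ and
$(\Delta-1)p^3=1$ cannot be raised for any $\Delta\ge3$.

\subsection{Random influencer set}

\begin{theorem}\label{th:random}
Let $G(n,A)$ have LPC and let $q\in[0,1)$. Then
\[
\sigma(\emptyset,q)\le\big(\sqrt{Kq}+K(\beta-1)_+\big)\,n,
\qquad\text{and}\qquad
\sigma(\emptyset,q)\le\frac{qn}{1-\beta}\quad\text{if }\beta<1.
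\]
\end{theorem}

\subsection{The exact supercritical constant}
Far above the threshold the influence can be of order $n$, and the question
is the constant. For $s\in(0,1)$ and $z\in[0,1]$, let $\xi_s(z)$ be the
solution in $[0,1]$ of $(1-\xi)(1-s\xi)=1-z$. Define
\[
F_s(z)=\frac{1+s}{s}\,\ell\big(s\,\xi_s(z)\big),\qquad F_0(z)=z.
\]
For $s\in[0,1)$, define the reduced Hazard matrix $\Hz^s\le\Hz$ by
\[
\Hz^s_{ij}=\ell(p_{ij})-\ell(r_{ij})+\frac{r_{ij}}{1+r_{ij}},\qquad
r_{ij}=\min\{p_{ij},p_{ji},s\}.
\]

\begin{theorem}\label{th:tree}
Let $G(n,A)$ have LPC, let $s\in[0,1)$, and let $\rho>0$ be at least the
spectral radius of $(\Hz^s+(\Hz^s)^\top)/2$. Suppose that $n_0<n$ and
$n_0+q>0$, and put $\alpha=n_0/(n-n_0)$. Then
$\sigma(\I,q)\le n_0+\gamma(n-n_0)$, where $\gamma$ is the unique solution in
$(0,1)$ of
\begin{equation}\label{eq:gamma}
\ell(\gamma)=\ell(q)+\rho\left(F_s(\gamma)
+\frac{\alpha F_s(1)^2}{F_s(\gamma)}\right).
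\end{equation}
\end{theorem}

The choice $s=0$ gives Theorems 1 and 3 of \cite{LSV}. In a homogeneous
model, we take $s=p$ instead. For real $d\ge1$, let $\xi$ be the largest
solution in $[0,1]$ of $1-\xi=(1-q)(1-p\xi)^{d-1}$, and put
\[
\theta_d(p,q)=1-(1-\xi)(1-p\xi).
\]
For integer $d$ and bond percolation on the $d$-regular tree, this is the
probability that the cluster of the root contains an influencer (if $q>0$) or
is infinite (if $q=0$).

\begin{corollary}[\textbf{The regular tree is extremal}]\label{cor:tree}
Fix $d\ge1$ and $p\in(0,1)$. In every homogeneous model with $\lambda\le d$,
\[
\sigma(\emptyset,q)\le\theta_d(p,q)\,n\ \text{ for }0<q<1,\qquad
\sigma(\I)\le(\theta_d(p,0)+o(1))\,n\ \text{ as }n_0/n\to0.
\]
For every integer $d\ge3$ and all $p$ and $q$, both constants are best
possible.
\end{corollary}

If $d$ bounds the maximum degree, this is the classical comparison with a
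branching process. Here degrees may be as large as $d^2$, and that comparison
is not available.

\subsection{Lower bounds}
Theorem~\ref{th:main} is optimal jointly in all its parameters. We use the
convention $1/0=\infty$.

\begin{proposition}\label{prop:tight}
There are absolute constants $c,C>0$ with the following property. Let
$1\le n_0\le n$, $b\ge1/2$ and $g\ge3$, and put
\[
\Phi=\min\Big\{n,\ \sqrt{n_0n/(1-b)_+},\
(gn_0)^{1/3}n^{2/3}+g(b-1)_+n\Big\}.
\]
Consider all sets $\I$ of size $n_0$ in LPC random graphs on $n$ nodes with
$t\le1/2$, $\beta\le b$ and $\Gamma\le g$. The supremum of $\sigma(\I)$ lies
between $c\Phi$ and $C\Phi$. The lower bound holds already for bond
percolation.
\end{proposition}

\section{Application to bond percolation}\label{sec:perco}
In bond percolation, $A$ is symmetric and the variables $A_{ij}$, $i<j$, are
independent, with arbitrary probabilities. Let $C_1\ge C_2\ge\cdots$ be the
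component sizes. The sum $C_1+\dots+C_k$ is the number of nodes reached by
the best $k$ influencers chosen \emph{after} the graph is revealed. The
orders of magnitude of Theorem~\ref{th:main} persist for this larger
quantity, with strong tail estimates.

\begin{theorem}\label{th:tail}
Consider bond percolation, and let $k\ge1$. If
$m\ge120\big((Kk)^{1/3}n^{2/3}+K(\beta-1)_+n\big)$, then
\[
\PP(C_1+\dots+C_k\ge m)\le\exp\Big(-\frac{m^3}{60000\,Kn^2}\Big).
\]
If $\beta<1$ and $m\ge12\sqrt{kn/(1-\beta)}$, then
\[
\PP(C_1+\dots+C_k\ge m)\le\exp\Big(-\frac{(1-\beta)m^2}{250\,n}\Big).
\]
\end{theorem}

The order $m^3/n^2$ is optimal. Indeed, in the critical Erd\H{o}s--R\'enyi
graph, $\lim_n\PP(C_1\ge xn^{2/3})=\exp(-(1/8+o(1))x^3)$ as $x\to\infty$
\cite{Pittel}.

For homogeneous percolation with $p\le(1-\varepsilon)/\lambda$, the second
bound gives $\PP(C_1\ge L\sqrt n)\le e^{-\varepsilon L^2/250}$ for
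$L\ge12/\sqrt\varepsilon$. This is a quantitative form of the $O(\sqrt n)$
statement of \cite{CMW}. By Proposition~\ref{prop:compare}(a), it extends to
$p\le(1-\varepsilon)/(\lambda-1)$, with $\varepsilon/2$ in place of
$\varepsilon$.

\begin{corollary}[\textbf{Size of the giant component}]\label{cor:giant}
Fix $d\ge1$ and $p\in(0,1)$. For homogeneous bond percolation on networks
with $\lambda\le d$, we have $\E C_1\le(\theta_d(p,0)+o(1))\,n$ as
$n\to\infty$.
\end{corollary}
For integer $d\ge3$ this is attained by random $d$-regular graphs, on which
$C_1/n\to\theta_d(p,0)$ in probability \cite{Janson}.

\section{Application to epidemiology and information cascades}\label{sec:epi}
Consider the SIR epidemic with transmission rate $\tau$ and i.i.d.\
infectious periods distributed as $D$. Its final set is the reachable set in
a homogeneous model with $p=1-\E e^{-\tau D}$ \cite[Section~6]{LSV}, so
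Corollaries~\ref{cor:hom} and~\ref{cor:tree} apply.

For exponential periods of mean $1$ we have $p=\tau/(1+\tau)$. The
subcritical bound \eqref{eq:sub} then holds as soon as $\tau(\lambda-2)<1$ or
$\tau(\nu-1)<1$. The condition in \cite{LSV} is $\tau<e^{1/\lambda}-1$. When
$\lambda=3$, the range grows from about $\tau<0.40$ to $\tau<1$, and $\tau=1$
is the true threshold on the $3$-regular tree.

For independent cascades, Theorems~\ref{th:main}--\ref{th:tree} apply with
the given transmission probabilities $p_{ij}$, which need not be symmetric.
In continuous time with rates $f_{ij}$, one takes
$p_{ij}=1-\exp(-\int_0^\infty f_{ij})$.

\section{Conclusion}
The Bethe radius and the tree factor determine the order of the largest
possible influence, and the regular tree gives the exact constant under a
bound on the adjacency spectrum. Two questions remain open here. We do not
know whether the factor $1/(1-t^6)$ in $K$ is needed as $t\to1$. We also do
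not determine the best constant in Corollary~\ref{cor:tree} for non-integer
$d$. The numerical constants have not been optimized.

\appendix

\section{Behavior of the Bethe radius}
Put $W_{ij}=p_{ij}(1-p_{ji})/(1-p_{ij}p_{ji})$, so that
$0\le W_{ij}\le p_{ij}$. When a pair $\{i,j\}$ is fixed, we abbreviate
$p=p_{ij}$, $p'=p_{ji}$, $W=W_{ij}$, $W'=W_{ji}$ and $\kappa=1-pp'$. We have
$f^\top\B f=\sum_{i<j}Q_{ij}(f)$, where
\begin{equation}\label{eq:Q}
Q_{ij}(f)=\frac{pf_j(f_i-p'f_j)+p'f_i(f_j-pf_i)}{\kappa}
=(W+W')f_if_j-\frac{pp'}{\kappa}(f_i-f_j)^2.
\end{equation}
The off-diagonal entries of $\B$ are nonnegative, so $\beta$ has a
nonnegative eigenvector.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(a) A constant vector gives $\beta\ge0$. For $f\ge0$, \eqref{eq:Q} gives
$f^\top\B f\le\sum_{i,j}W_{ij}f_if_j$. It remains to note that
$W_{ij}\le p_{ij}$, that $\ell(p)/p>1$ for $p>0$, and that $W=p/(1+p)$ when
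$p=p'$.

(b) Testing on the indicator of $\{i,j\}$ gives $\Hz_{ij}\le2\rho_n$. Hence
$t\le1-e^{-5/2}$ and $1-t^6\ge0.4$. Let $a$ attain $\Gamma$ and put
$f_i=\pi_{ai}^{3/2}$. Each $i\ne a$ with $f_i>0$ has a predecessor $k$ with
$\pi_{ai}\le\pi_{ak}p_{ki}$. Since $\ell(p)\ge p+p^2/2\ge\sqrt2\,p^{3/2}$, we
get $\Hz_{ki}f_kf_i\ge\sqrt2f_i^2$. Summing over $i$ gives
$\rho_n\Gamma\ge\sqrt2(\Gamma-1)$, so $\Gamma\le9$.

(c) The first step is the usual Ihara--Bass correspondence (see \cite{WF}).
Suppose that $\B(uP)f=f$ with $f\ne0$ and $0<u\le1$, and put
\[
y_{ij}=\frac{up_{ij}(f_i-up_{ij}f_j)}{1-u^2p_{ij}^2}.
\]
Then $\sum_ky_{ki}=f_i$ and $y_{ij}=up_{ij}(f_i-y_{ji})$. Thus $y\ne0$ and
$y=uTy$, so $\rho(T)\ge1$. Consequently, if $\rho(T)<1$, the continuous
function $u\mapsto\beta(uP)$ vanishes at $0$ and never equals $1$ on $[0,1]$.
This gives $\beta<1$.

Now let $R>\max\{1,\rho(T)\}$, so that $\beta(P/R)<1$. For $p=p'$ and
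$f\ge0$, the quantity
\[
\frac{Q_{ij}(f)}p=\frac{2f_if_j}{1+p}-\frac{p\,(f_i-f_j)^2}{1-p^2}
\]
is nonincreasing in $p$. Hence $\beta(P)\le R\,\beta(P/R)<R$.
\end{proof}

\section{Proofs of the bounds on influence}

\subsection{Message passing}
By Brouwer's theorem, there are numbers $x_{ij}\in[0,1]$, $i\ne j$, such
that, with $y_{ij}=p_{ij}x_{ij}$,
\[
x_{ij}=1\quad(i\in\I),\qquad
1-x_{ij}=(1-q)\prod_{k\ne i,j}(1-y_{ki})\quad(i\notin\I).
\]
Fix such a solution. Put $z_i=1$ for $i\in\I$, and
$1-z_i=(1-q)\prod_{k\ne i}(1-y_{ki})$ for $i\notin\I$. Then, for all
$i\ne j$,
\begin{equation}\label{eq:z}
1-z_i=(1-x_{ij})(1-y_{ji}).
\end{equation}

The next lemma is known for epidemics and independent cascades
\cite{KN,AKL}. We obtain it under LPC by iterating the correlation argument
of \cite{LSV}.

\begin{lemma}\label{lem:BP}
Node $i$ is reachable from an influencer with probability at most $z_i$. In
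particular, $\sigma(\I,q)\le|z|_1$.
\end{lemma}
\begin{proof}
For a set of nodes $U\ni i$, let $E(U,i)$ be the event that $i$ is reachable
from an influencer by a path contained in $U$.

Let $k\in U\setminus\{i\}$. We first check that $A_{ki}$ is independent of
$E(U\setminus\{i\},k)$. The function
$\psi=\PP(E(U\setminus\{i\},k)\mid A)$ depends only on the set $S$ of edges
that avoid $i$ and do not leave $k$. Each of these is independent of $A_{ki}$
by (H1). Both functions $\sum_{e\in S}A_e\pm\psi$ are nondecreasing, so (H2)
gives
\[
|\mathrm{Cov}(A_{ki},\psi)|\le\sum_{e\in S}\mathrm{Cov}(A_{ki},A_e)=0.
\]

For $i\notin\I$, the event $E(U,i)$ fails exactly when $i$ is not an
influencer and none of the increasing events
$E(U\setminus\{i\},k)\cap\{A_{ki}=1\}$ occurs. Property (H2) is preserved on
adjoining the independent influencer indicators. Therefore
\[
1-\PP(E(U,i))\ge(1-q)\prod_{k\in U\setminus\{i\}}
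\big(1-p_{ki}\,\PP(E(U\setminus\{i\},k))\big).
\]
Induction on the size of $U$ gives $\PP(E(U,i))\le x_{ij}$ for all
$j\notin U$, the case $i\in\I$ being trivial. One more application, with $U$
the set of all nodes, proves the lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:random} and
Corollary~\ref{cor:hom}}
Expanding \eqref{eq:z} at $i$ and at $j$ gives the identity
\begin{equation}\label{eq:id}
z_i-p_{ji}z_j=(1-p_{ij}p_{ji})\,x_{ij}\,(1-W_{ji}x_{ji}).
\end{equation}
Let $\delta_i=z_i-\max_{j\ne i}p_{ji}z_j$. This is the part of $z_i$ that no
single neighbor accounts for. By \eqref{eq:id},
\begin{equation}\label{eq:delta}
0\le\delta_i\le(1-p_{ij}p_{ji})\,x_{ij}\qquad\text{for all }j\ne i.
\end{equation}
The proof has two steps. The Bethe radius controls $\delta$, and the tree
factor then controls $z$ in terms of $\delta$.

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{i\notin\I}z_i(z_i-q)\Big(1+\frac{\delta_i}{12}\Big)
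\le\beta\,|z|_2^2$.
\end{lemma}
\begin{proof}
Inserting \eqref{eq:id} into the first expression in \eqref{eq:Q}, we get
\[
\beta|z|_2^2\ge z^\top\B z=\sum_iz_i\sum_{j\ne i}y_{ji}(1-W_{ij}x_{ij})
=\Sigma_1+\Sigma_2,
\]
where
\[
\Sigma_1=\sum_iz_i\sum_{j\ne i}y_{ji}\big(1-\tfrac12x_{ij}\big),\qquad
\Sigma_2=\sum_i\sum_{j\ne i}z_iy_{ji}x_{ij}\big(\tfrac12-W_{ij}\big).
\]

\emph{The sum $\Sigma_1$.} Fix $i\notin\I$. Let $N$ count the successes in
independent trials with probabilities $q$ and $y_{ji}$, $j\ne i$. Then
$z_i=\PP(N\ge1)$, and $y_{ji}x_{ij}$ is the probability that trial $j$
succeeds and $N\ge2$. Hence
\[
\sum_jy_{ji}x_{ij}\le\E\big(N\mathbf 1_{N\ge2}\big)\le2\,\E(N-1)_+
=2\Big(q+\sum_jy_{ji}-z_i\Big).
\]
It follows that
\begin{equation}\label{eq:vertex}
\sum_jy_{ji}\ge\sum_jy_{ji}\big(1-\tfrac12x_{ij}\big)\ge z_i-q.
\end{equation}
The terms with $i\in\I$ are nonnegative, so
$\Sigma_1\ge\sum_{i\notin\I}z_i(z_i-q)$.

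\emph{The sum $\Sigma_2$.} With $u=p'z_i$ and $v=pz_j$, the pair $\{i,j\}$
contributes $x_{ij}x_{ji}$ times the left side of the following inequality,
which we now prove:
\begin{equation}\label{eq:edge}
u\big(\tfrac12-W\big)+v\big(\tfrac12-W'\big)\ge\frac{\kappa}{12}(u+v).
\end{equation}
We may assume $p\ge p'$ and $u+v>0$. Then $p>0$ and $W\ge W'$. By
\eqref{eq:id} we have $z_j\ge pz_i$, so $p'v\ge p^2u$. Therefore
\[
\frac{uW+vW'}{u+v}\le\frac{p'W+p^2W'}{p'+p^2}
=\frac p{1+p}-\frac{p\,(p-p')^2}{(1+p)\,\kappa\,(p'+p^2)}.
\]
The equality comes from $\kappa(p'+p^2)-(1+p)p'(1-p'+p-p^2)=(p-p')^2$. Next,
$p'+p^2\le p(1+p)$ and $1-p^2\le\kappa\le1-p^2+p-p'$. With the
Cauchy--Schwarz inequality, these give
\begin{align*}
\frac12-\frac{uW+vW'}{u+v}
&\ge\frac1{(1+p)^2}\Big(\frac{1-p^2}2+\frac{(p-p')^2}{\kappa}\Big)
\ge\frac1{4\kappa}\Big(\frac{(1-p^2)^2}2+(p-p')^2\Big)\\
&\ge\frac{(1-p^2+p-p')^2}{12\kappa}\ge\frac\kappa{12}.
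\end{align*}
This proves \eqref{eq:edge}. Summing over pairs, and then using
\eqref{eq:delta} and \eqref{eq:vertex}, we obtain
\[
\Sigma_2\ge\frac1{12}\sum_iz_i\sum_{j\ne i}y_{ji}(1-p_{ij}p_{ji})x_{ij}
\ge\frac1{12}\sum_{i\notin\I}z_i\,\delta_i\,(z_i-q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cubic}
$\displaystyle|z|_3^3\le\frac{\Gamma}{1-t^6}
\Big(n_0+3\sum_{i\notin\I}z_i^2\delta_i\Big)$.
\end{lemma}
\begin{proof}
Put $w_i=1$ for $i\in\I$ and $w_i=3z_i^2\delta_i$ otherwise. For
$i\notin\I$, choose a parent $k\ne i$ with $z_i-\delta_i=p_{ki}z_k$. By
convexity of the cube on $[0,\infty)$, $z_i^3\le w_i+p_{ki}^3z_k^3$.

Starting from any node $i=i_0$, follow the parents $i_1,i_2,\dots$, and stop
if $\I$ is reached. Let $\omega_m$ be the product of the edge probabilities
along $i_m\to\dots\to i_0$, with $\omega_0=1$. Since $\omega_m\le t^m\to0$,
iteration gives $z_i^3\le\sum_mw_{i_m}\omega_m^3$.

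At the first visit to a node $a$, we have $\omega_m\le\pi_{ai}$. Each return
to $a$ takes at least two steps, and so multiplies $\omega_m^3$ by at most
$t^6$. Hence $z_i^3\le(1-t^6)^{-1}\sum_aw_a\pi_{ai}^3$. Summing over $i$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:random}]
We have $\sum_{i\notin\I}z_i^2=|z|_2^2-n_0$ and $\delta_i\le1$. So
Lemma~\ref{lem:key} gives
\[
\sum_{i\notin\I}z_i^2\delta_i\le12n_0+13q|z|_1+12(\beta-1)|z|_2^2.
\]
By Lemma~\ref{lem:cubic},
\[
|z|_3^3\le K\big(n_0+q|z|_1+(\beta-1)_+|z|_2^2\big).
\]
Put $Y=n^{-1/3}|z|_3$. H\"older's inequality gives $|z|_1\le nY$ and
$|z|_2^2\le nY^2$. Thus $Y^3\le a_1^3+a_2^2Y+a_3Y^2$, where
$a_1=(Kn_0/n)^{1/3}$, $a_2=\sqrt{Kq}$ and $a_3=K(\beta-1)_+$. This forces
$Y\le a_1+a_2+a_3$. With Lemma~\ref{lem:BP}, we obtain \eqref{eq:crit} and
the first bound of Theorem~\ref{th:random}.

Now let $\beta<1$. Since $z_i\ge q$, we may drop the $\delta_i$ in
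Lemma~\ref{lem:key}. For $q=0$ this gives
$(1-\beta)\sum_{i\notin\I}z_i^2\le\beta n_0$, and \eqref{eq:sub} follows by
Cauchy--Schwarz. For $\I=\emptyset$ it gives
$(1-\beta)|z|_1^2/n\le(1-\beta)|z|_2^2\le q|z|_1$, which is the second bound
of Theorem~\ref{th:random}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
\emph{First case.} Let $u_0=1/\max\{\nu,\sqrt{\Delta-1}\}\le1$ and
$\eta=p/u_0\le1-\varepsilon$. For a unit vector $f$, put
$\bar d=\sum_i\deg(i)f_i^2\le\Delta$ and
\[
\phi(u)=1-u\,f^\top\Adj f+u^2(\bar d-1).
\]
For $0\le u<1$ we have $\phi(u)=(1-u^2)(1-f^\top\B(u\Adj)f)$. By
Proposition~\ref{prop:compare}(c), $\phi>0$ on $[0,u_0)$, so $\phi(u_0)\ge0$.
Then
\[
\phi(p)=\eta\,\phi(u_0)+(1-\eta)\big(1-\eta u_0^2(\bar d-1)\big)
\ge(1-\eta)^2.
\]
Hence $1-\beta\ge\varepsilon^2$, and \eqref{eq:sub} applies.

\emph{Second case.} Here $\beta\le1$ by Proposition~\ref{prop:compare}(c).
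Moreover
\[
\Gamma\le1+\sum_{k\ge1}\Delta(\Delta-1)^{k-1}p^{3k}
=\frac{1+p^3}{1-(\Delta-1)p^3}\le\frac2\varepsilon,
\]
and $1-p^6\ge\varepsilon$. So $K\le80/\varepsilon^2$ in \eqref{eq:crit}.

\emph{Third case.} Here $\beta\le1$ by Proposition~\ref{prop:compare}(a). Let
$a$ attain $\Gamma$ and put $f_i=\pi_{ai}^{3/2}$. The edges of a
breadth-first tree from $a$ give
$\lambda\Gamma\ge f^\top\Adj f\ge2p^{-3/2}(\Gamma-1)$. Since $\lambda p\le2$,
we get $\Gamma\le1/(1-\sqrt p)$. So $K\le40/(1-\sqrt p)^2$ in
\eqref{eq:crit}.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:tree} and Corollary~\ref{cor:tree}}
For $s\in(0,1)$, define $\Lambda_s$ on $[0,\ell(s))$ by
$\Lambda_s(\ell(s\xi))=\ell(\xi)$. Its derivative at $\mu$ is
$1/(1-(1-s)e^\mu)$, so it is increasing and convex.

\begin{lemma}\label{lem:F}
$F_s(z)$ is increasing in $z$ and nondecreasing in $s\in[0,1)$. As functions
of $F=F_s(z)$, the quantity $z$ is concave and the quantity $\ell(z)$ is
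convex.
\end{lemma}
\begin{proof}
Monotonicity in $z$ is clear, as are concavity and convexity when $s=0$. Let
$s,z>0$, $\xi=\xi_s(z)$ and $c=s\xi/(1+s)\le1/2$. Then $c(1-c)=sz/(1+s)^2$,
so $c$ increases with $s$. The formula
\[
F_s(z)=\frac z{1-c}\cdot\frac{\ell((1+s)c)}{(1+s)c}
\]
shows that $F_s(z)$ increases with $s$ and is at least $z$.

Put $\mu=sF/(1+s)$. Then $\xi=(1-e^{-\mu})/s$ is concave in $\mu$, and
$z=(1+s)\xi-s\xi^2$ is increasing and concave in $\xi\in[0,1]$. Finally,
$\ell(z)=\mu+\Lambda_s(\mu)$ is convex.
\end{proof}

We test the message passing equations against the vector $F_i=F_s(z_i)$.

\begin{lemma}\label{lem:edge2}
For $i\ne j$, we have
$F_j\,\ell(y_{ij})+F_i\,\ell(y_{ji})\le(\Hz^s_{ij}+\Hz^s_{ji})F_iF_j$.
\end{lemma}
\begin{proof}
Write $x=x_{ij}$, $x'=x_{ji}$ and $r=r_{ij}$. We have $x\le z_i\le F_i$ and
$x'\le F_j$. So both sides vanish if $F_iF_j=0$, and we assume $F_iF_j>0$.
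The power series of $\ell$ gives
\[
\ell(px)-\ell(rx)\le(\ell(p)-\ell(r))\,x\le(\ell(p)-\ell(r))F_i,
\]
and likewise for $p'$ and $x'$. With $m=\ell(rx)$ and $m'=\ell(rx')$, it
remains to prove
\begin{equation}\label{eq:sym}
\frac m{F_i}+\frac{m'}{F_j}\le\frac{2r}{1+r}.
\end{equation}

We may assume $r>0$, $x\ge x'$ and $x>0$. Put
\[
\zeta=1-(1-x)(1-rx'),\qquad\zeta'=1-(1-x')(1-rx),
\]
and let $\mu=\ell(r\xi_r(\zeta))$ and $\mu'=\ell(r\xi_r(\zeta'))$. By
\eqref{eq:z}, $0<\zeta\le z_i$ and $0<\zeta'\le z_j$. Since $r\le s$,
Lemma~\ref{lem:F} gives $F_i\ge\frac{1+r}r\mu$ and $F_j\ge\frac{1+r}r\mu'$.

Since $\zeta-\zeta'=(1-r)(x-x')\ge0$, we have
\[
1-(1-x)(1-rx)\ge\zeta\ge\zeta'\ge1-(1-x')(1-rx').
\]
Hence $m\ge\mu\ge\mu'\ge m'$. We claim that $m-\mu\le\mu'-m'$. If $x=1$, then
$m=\mu$ and this is clear. Otherwise, computing $\ell(\zeta)$ and
$\ell(\zeta')$ in two ways gives
\[
\Lambda_r(m)-\Lambda_r(\mu)=\mu-m',\qquad
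\Lambda_r(\mu')-\Lambda_r(m')=m-\mu'.
\]
Suppose that $m-\mu>\mu'-m'$. The interval $[\mu,m]$ is then longer than
$[m',\mu']$ and lies to its right. As $\Lambda_r$ is increasing and convex,
we get $\mu-m'\ge m-\mu'$, a contradiction. This proves the claim, and
therefore
\[
\frac m\mu+\frac{m'}{\mu'}=2+\frac{m-\mu}\mu-\frac{\mu'-m'}{\mu'}\le2.
\]
Inequality \eqref{eq:sym} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
The remaining step follows the use of Jensen's inequality in \cite{LSV}.
Define $U$ by $U(F_s(z))=\ell(z)$. It is convex and vanishes at $0$. With
$F=F_s(\gamma)$, equation \eqref{eq:gamma} reads
\begin{equation}\label{eq:ratio}
\frac{U(F)}F=\rho+\frac{\ell(q)}F+\frac{\rho\,\alpha F_s(1)^2}{F^2}.
\end{equation}
On $(0,F_s(1))$, the left side is nondecreasing and tends to infinity at the
right end. The right side is strictly decreasing and tends to infinity at
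$0$. So the solution exists and is unique.

Let $S_1=\sum_{i\notin\I}F_i$ and $S_2=\sum_{i\notin\I}F_i^2$. We may assume
$S_1>0$. For $i\notin\I$ we have $\sum_j\ell(y_{ji})=U(F_i)-\ell(q)$. Sum
Lemma~\ref{lem:edge2} over all pairs, and drop the nonnegative terms
$F_i\ell(y_{ji})$ with $i\in\I$. This gives
\[
\sum_{i\notin\I}F_iU(F_i)\le\ell(q)S_1+\rho\big(S_2+n_0F_s(1)^2\big).
\]
Put $\hat F=S_1/(n-n_0)$ and $\bar F=S_2/S_1\ge\hat F$. Jensen's inequality
with weights $F_i/S_1$ yields
$U(\bar F)\le\ell(q)+\rho\bar F+\rho\alpha F_s(1)^2/\hat F$. Hence
\[
\frac{U(\hat F)}{\hat F}\le\frac{U(\bar F)}{\bar F}
\le\rho+\frac{\ell(q)}{\hat F}+\frac{\rho\,\alpha F_s(1)^2}{\hat F^2}.
\]
Comparison with \eqref{eq:ratio} gives $\hat F\le F_s(\gamma)$. Since $z_i$
is an increasing concave function of $F_i$, the mean of $z_i$ over
$i\notin\I$ is at most $\gamma$. Lemma~\ref{lem:BP} completes the proof.
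\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Take $s=p$, so that $\Hz^s=\frac p{1+p}\Adj$, and take $\rho=dp/(1+p)$. With
$\xi=\xi_p(\gamma)$, equation \eqref{eq:gamma} becomes
\[
\ell(\xi)=\ell(q)+(d-1)\,\ell(p\xi)+\frac{d\,\alpha\,\ell(p)^2}{\ell(p\xi)}.
\]
For $\alpha=0$ this says $\gamma=\theta_d(p,q)$. As $(\alpha,q)\to(0,0)$,
every limit point of $\xi$ solves $1-\xi=(1-p\xi)^{d-1}$, since $0$ is itself
a solution. So $\limsup\gamma\le\theta_d(p,0)$, and both bounds follow.

For optimality, take bond percolation on $d$-regular graphs whose girth tends
to infinity. Balls of fixed radius are eventually those of the tree, so
$\liminf\sigma(\emptyset,q)/n\ge\theta_d(p,q)\ge\theta_d(p,0)$ for every
$q>0$. With probability tending to one there are at most $2qn$ influencers.
Hence some fixed set of at most $2qn$ nodes has influence at least
$(\theta_d(p,0)-o(1))n$, and $q$ is arbitrarily small.
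\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}
The upper bound follows from Theorem~\ref{th:main}. For the lower bound we
may assume $n\ge2n_0$, since $\sigma(\I)\ge n_0$. Both constructions are bond
percolation models in which unused nodes are isolated. The letter $c$ denotes
positive absolute constants. If a leaf $j$ is attached to $i$ with
probability $p$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:leaf}
Q_{ij}(f)=f_j^2-\frac{v_j^2}{1-p^2}\le f_j^2-v_j^2,\qquad v_j=f_j-pf_i.
\end{equation}

\paragraph{Subcritical and critical regimes.}
Take $n_0$ disjoint stars centered at the influencers. Each has
$L=\lfloor n/n_0\rfloor-1\ge n/(3n_0)$ leaves and edge probability
\[
p=\min\Big\{\frac12,\ \frac1{4\sqrt{L(1-b)_+}},\
\Big(\frac g{2L}\Big)^{1/3}\Big\}.
\]
Then $\Gamma\le1+Lp^3\le g$. On a star with center $o$, \eqref{eq:leaf} and
the triangle inequality give
\[
|f|_2^2-f^\top\B f\ge f_o^2+|v|_2^2\ge(1+p\sqrt L)^{-2}|f|_2^2.
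\]
Hence $\beta\le1-(1+p\sqrt L)^{-2}\le b$, where we used $b\ge1/2$. Finally,
\[
\sigma(\I)\ge n_0Lp\ge c\min\big\{n,\ \sqrt{n_0n/(1-b)_+},\
(gn_0)^{1/3}n^{2/3}\big\}.
\]

\paragraph{Supercritical regime.}
Let $b>1$ and $\varepsilon=\min\{1,g(b-1)\}/16$. It remains to achieve
influence $c\,\varepsilon n$. Let $M$ be a large absolute constant. If
$\varepsilon^3n\le Mg$, the stars already do so. Otherwise put
$L=\lfloor g\rfloor$ and $N=\lfloor(n-1)/(L+1)\rfloor\ge n/(2g)$, so that
$\varepsilon^3N\ge M/2\ge1$.

Take a core of $N$ nodes, each pair joined with probability
$(1+\varepsilon)/N$. Join one influencer $o$ to each core node with
probability $1/(\varepsilon N)$. Give each core node $L$ leaves, attached
with probability $1/2$. The other influencers are arbitrary. Edges not
incident to a leaf have probability at most $1/(\varepsilon N)$, and
$N/(\varepsilon N)^3\le1$. Hence $t\le1/2$ and $\Gamma\le2(1+L/8)\le g$.

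Let $f\ge0$, and let $h$ be its restriction to the core. The edges not
incident to a leaf contribute to $f^\top\B f$ at most
\[
(1+\varepsilon)|h|_2^2+\frac{2f_o|h|_2}{\varepsilon\sqrt N}
\le(1+2\varepsilon)|h|_2^2+f_o^2.
\]
With \eqref{eq:leaf}, this gives
$f^\top\B f-|f|_2^2\le2\varepsilon|h|_2^2-|v|_2^2$. For a leaf $j$ of $i$ we
have $f_i^2\le8(f_j^2+v_j^2)$, so
$g|h|_2^2\le(L+1)|h|_2^2\le8(|f|_2^2+|v|_2^2)$. Since $16\varepsilon/g\le1$,
we conclude that $\beta\le1+16\varepsilon/g\le b$.

For $\varepsilon\le1/16$ and $\varepsilon^3N\to\infty$, the
Erd\H{o}s--R\'enyi graph with edge probability $(1+\varepsilon)/N$ has a
component of at least $\varepsilon N$ nodes with probability tending to one
\cite{ER,Luczak}. For $M$ large, this probability is thus at least $1/2$. The
node $o$ is joined to that component with probability at least $1-1/e$.
Therefore
\[
\sigma(\I)\ge\tfrac12(1-1/e)\,\varepsilon N\,(1+L/2)\ge c\,\varepsilon n,
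\]
which completes the proof.\qed

\section{Proofs of the percolation results}
We use the BK inequality \cite{BK}: in bond percolation, the probability that
increasing events $E_1,\dots,E_j$ are witnessed by pairwise disjoint sets of
open edges is at most $\prod_i\PP(E_i)$. The idea of cutting a spanning tree
into pieces and applying this inequality is taken from Hutchcroft
\cite{Hutchcroft}. Here the size of the pieces decreases as $m$ grows, which
produces the exponents $3$ and $2$.

\begin{lemma}\label{lem:BK}
Let $h\ge2$ be an integer with $hk\le m/2$ and
$\sigma(\emptyset,1/h)\le m/60$. Then
$\PP(C_1+\dots+C_k\ge m)\le e^{-m/(4h)}$.
\end{lemma}
\begin{proof}
Let $E_v$ be the event that the component of $v$ has more than $h$ nodes. For
$q=1/h$, such a component contains an influencer with probability at least
$1/2$. Hence $\sum_v\PP(E_v)\le2\sigma(\emptyset,1/h)\le m/30$.

Root a spanning tree of each component. While a tree has at least $h$ edges,
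take a lowest node $v$ with at least $h$ edges below it. Each branch at $v$
has at most $h$ edges, so some union of branches has between $h$ and $2h-1$
edges. Call this union a piece, and remove its edges and its nodes other than
$v$. At the end, at most $h$ nodes of each component remain. If $J$ is the
total number of pieces, then $C_1+\dots+C_k\le hk+2hJ$. So the event of the
lemma implies $J\ge j:=\lceil m/(4h)\rceil$.

Suppose that $J\ge j$. Fix $j$ pieces and choose one removed node from each.
This gives at least $h^j$ distinct sets $\{v_1,\dots,v_j\}$ for which
$E_{v_1},\dots,E_{v_j}$ have disjoint witnesses. Taking the expected number
of such sets and using the BK inequality, we get
\[
\PP(J\ge j)\le\frac{(m/30)^j}{h^j\,j!}
\le\Big(\frac{e\,m}{30\,hj}\Big)^j\le\Big(\frac{4e}{30}\Big)^j\le e^{-j}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
We may assume $m\le n$. For the first bound, take
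$h=\lceil120^2Kn^2/m^2\rceil\le15000\,Kn^2/m^2$. Theorem~\ref{th:random}
gives $\sigma(\emptyset,1/h)\le m/120+m/120$. Also
$hk\le15000\,m/120^3\le m/2$.

For the second bound, take $h=\lceil60n/((1-\beta)m)\rceil\le61n/((1-\beta)m)$.
Theorem~\ref{th:random} gives $\sigma(\emptyset,1/h)\le m/60$. Also
$hk\le61m/144\le m/2$. In both cases Lemma~\ref{lem:BK} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:giant}]
Given $A$, the largest component contains no influencer with probability
$(1-q)^{C_1}$, and $C_1(1-q)^{C_1}\le1/q$. Hence
\[
\E C_1\le\sigma(\emptyset,q)+1/q\le\theta_d(p,q)\,n+1/q.
\]
Take $q=n^{-1/2}$, and recall from the proof of Corollary~\ref{cor:tree} that
$\limsup_{q\to0}\theta_d(p,q)\le\theta_d(p,0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKL} E.~Abbe, S.~Kulkarni and E.~J.~Lee, \emph{Nonbacktracking bounds
on the influence in independent cascade models}, arXiv:1706.05295 (2017).
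\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with
applications to percolation and reliability}, J. Appl. Probab. 22 (1985),
556--569.
\bibitem{CMW} M.~Christoph, P.~Morawski and Y.~Wigderson, \emph{The critical
probability for percolation on finite graphs}, arXiv:2608.19145 (2026).
\bibitem{DGM} M.~Draief, A.~Ganesh and L.~Massouli\'e, \emph{Thresholds for
virus spread on networks}, Ann. Appl. Probab. 18 (2008), 359--378.
\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the evolution of random
graphs}, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 17--61.
\bibitem{HP14} K.~E.~Hamilton and L.~P.~Pryadko, \emph{Tight lower bound for
percolation threshold on an infinite graph}, Phys. Rev. Lett. 113 (2014),
208701.
\bibitem{HP17} K.~E.~Hamilton and L.~P.~Pryadko, \emph{Algebraic bounds for
heterogeneous site percolation on directed and undirected graphs},
arXiv:1505.03963 (2015).
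\bibitem{Hutchcroft} T.~Hutchcroft, \emph{Power-law bounds for critical
long-range percolation below the upper-critical dimension}, Probab. Theory
Related Fields 181 (2021), 533--570.
\bibitem{Janson} S.~Janson, \emph{On percolation in random graphs with given
vertex degrees}, Electron. J. Probab. 14 (2009), 86--118.
\bibitem{KN} B.~Karrer and M.~E.~J.~Newman, \emph{Message passing approach for
general epidemic models}, Phys. Rev. E 82 (2010), 016101.
\bibitem{KNZ} B.~Karrer, M.~E.~J.~Newman and L.~Zdeborov\'a, \emph{Percolation
on sparse networks}, Phys. Rev. Lett. 113 (2014), 208702.
\bibitem{LSV} R.~Lemonnier, K.~Scaman and N.~Vayatis, \emph{Spectral bounds in
random graphs applied to spreading phenomena and percolation},
arXiv:1603.07970 (2016).
\bibitem{Luczak} T.~{\L}uczak, \emph{Component behavior near the critical
point of the random graph process}, Random Structures Algorithms 1 (1990),
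287--310.
\bibitem{NP} A.~Nachmias and Y.~Peres, \emph{Critical percolation on random
regular graphs}, Random Structures Algorithms 36 (2010), 111--148.
\bibitem{Pittel} B.~Pittel, \emph{On the largest component of the random graph
at a nearcritical stage}, J. Combin. Theory Ser. B 82 (2001), 237--269.
\bibitem{SKZ14} A.~Saade, F.~Krzakala and L.~Zdeborov\'a, \emph{Spectral
clustering of graphs with the Bethe Hessian}, Advances in Neural Information
Processing Systems, 2014.
\bibitem{SKZ17} A.~Saade, F.~Krzakala and L.~Zdeborov\'a, \emph{Spectral
bounds for the Ising ferromagnet on an arbitrary given graph},
arXiv:1609.08269 (2016).
\bibitem{WF} Y.~Watanabe and K.~Fukumizu, \emph{Graph zeta function in the
Bethe free energy and loopy belief propagation}, Advances in Neural
Information Processing Systems, 2009.
\end{thebibliography}
\end{document}
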